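# Cut and sweep: a short proof of the classification of equivariant quasi-local automorphisms of quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bols classified the quasi-local automorphisms of spin and fermion chains that commute with a finite on-site symmetry. We give a short, self-contained proof that does not approximate by quantum cellular automata and uses no von Neumann algebras. After one inner correction, the automorphism maps a half-chain into a half-chain, and its index is read off from a finite-dimensional cokernel. If the index is trivial, we deform the automorphism to the identity by sweeping the cut along the chain.

## 1. The theorem

Fix a finite group $G$ and put $\Gamma=G\times\mathbb Z_2$. In an algebra with a $\Gamma$-action, the generator $\theta$ of $\mathbb Z_2$ defines the grading, and $|x|$ denotes the parity of a homogeneous element. *Equivariant* and *invariant* always refer to $\Gamma$, so they include "even". Homomorphisms are unital $*$-homomorphisms, $\otimes$ is the graded tensor product, and $\cong$ means equivariant isomorphism.

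We recall the setting of [B]. A *chain* is a $C^*$-algebra $A=\bigotimes_{n\in\mathbb Z}A_n$, where each $A_n$ is a full matrix algebra with a $\Gamma$-action. Write $A_X$ for the subalgebra of $X\subset\mathbb Z$, and $X^{(r)}$ for the $r$-neighbourhood of $X$. Two chains are identified if they are sitewise equivariantly isomorphic after grouping consecutive sites into blocks of bounded length.

A *tail function* is a non-increasing $f:\mathbb N\to[0,\infty)$ tending to $0$. Non-integer arguments are rounded down. An automorphism $\alpha$ has *$f$-tails* if, for every finite or infinite interval $I$, every $r\ge1$ and every $a\in A_I$, some $b\in A_{I^{(r)}}$ satisfies
$$\|\alpha(a)-b\|\le f(r)\|a\|.$$
Let $\mathscr A$ be the class of equivariant automorphisms of chains that have a tail function. Such an automorphism is a *quantum cellular automaton* (QCA) if $f$ can be taken eventually zero. It is *decoupled* if it preserves the algebra of each block in a partition of $\mathbb Z$ into intervals of bounded length.

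A property $Q$ of tail functions is *robust* if it passes from $f$ to every tail function that is $O(f(Cr))$ as $r\to\infty$. The proof in [B] has $C=1/16$, and by iteration every $C\in(0,1)$ gives the same notion. The class $\mathscr A_Q$ consists of the members of $\mathscr A$ having a tail function with property $Q$.

A *path* is a strongly (that is, point-norm) continuous family $(\alpha_t)_{t\in[0,1]}$ in $\mathscr A$ with a common tail function. We call $\alpha,\beta\in\mathscr A_Q$ *stably equivalent in $\mathscr A_Q$* if, after stacking each with a decoupled automorphism of an ancillary chain, they act on the same chain and are joined by a path whose members lie in $\mathscr A_Q$.

Finally, let
$$\mathcal I=(\mathbb Q_{>0}\cup\sqrt2\,\mathbb Q_{>0})\times \operatorname{Hom}(G,\mathbb Z_2)\times H^2(G,U(1)),$$
$$(d,\zeta,[\nu])\,(d',\zeta',[\nu'])=\big(dd',\ \zeta+\zeta',\ [\nu\nu'\,(-1)^{\zeta(g)\zeta'(h)}]\big).$$

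**Theorem.** *$\mathcal I$ is an abelian group, and there is a map $\operatorname{ind}:\mathscr A\to\mathcal I$ with the following properties.*

1. *Every element of $\mathcal I$ is the index of a QCA.*
2. *$\operatorname{ind}(\alpha\otimes\beta)=\operatorname{ind}\alpha\cdot\operatorname{ind}\beta$. If $\alpha,\beta$ act on the same chain, then also $\operatorname{ind}(\alpha\beta)=\operatorname{ind}\alpha\cdot\operatorname{ind}\beta$.*
3. *For robust $Q$, two members of $\mathscr A_Q$ are stably equivalent in $\mathscr A_Q$ if and only if their indices agree.*
4. *If $\alpha$ and $\beta$ have equal indices and tail functions $f_1$ and $f_2$, the ancillary automorphisms can be taken to be identities. The path can be taken to have a tail function $O(f_1(r/3))$ on its first half and $O(f_2(r/3))$ on its second half.*

Parts 1–3 are the main theorem of [B], and part 4 is a refinement. The bound on $\dim A_n$ assumed in [B] is never used. Our ancillas obey such a bound whenever the given chains do.

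**Two conventions.** The symbol $\mathbb Q$ in [B] stands for the positive rationals. The common tail function along a path is implicit in the definition in [B], but is used in the proofs there, and the theorem is false without it. To see this, let $\sigma_N$ be the cyclic shift of the qubits in $[-N,N]$. Then $\sigma_N^{-1}\sigma_{N+1}$ acts only on the sites $-N-1,N,N+1$, and can be deformed to the identity on those sites. Concatenation joins the identity to the shift by a strongly continuous family of QCAs of unbounded range. A related example appears in [RWW1].

### Previous work

Gross, Nesme, Vogts and Werner classified QCAs on spin chains [GNVW]. Fermions were added in [FPPV] and symmetries in [GSSC]. Ranard, Walter and Witteveen treated tails without symmetry or grading [RWW1], and Bols extended their method to the general case [B].

The proofs in [RWW1] and [B] first classify QCAs. They then make $\alpha$ strictly local on patches by repeated applications of a near-inclusion theorem for von Neumann algebras, and glue the patches into approximating QCAs at every scale. The index is a limit of indices of QCAs, and the path is a concatenation over all scales. The graded case also needs two appendices on graded and equivariant von Neumann algebras. A more recent approximation method [RWW2], for spin systems without symmetry, also covers finite rings. It rests on Kitaev's rigidity theorem for approximate $C^*$-algebras.

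### What is new

The proof below needs neither the classification of QCAs nor approximation by QCAs.

- The index is defined directly from **one cut**, as for a Toeplitz operator. Multiplicativity is then immediate.
- The path comes from **moving the cut** from $-\infty$ to $+\infty$ at a single length scale.
- One elementary averaging lemma, with convergence in norm, supplies all the perturbation theory and handles symmetry and grading at once.

Several ingredients are adaptations of known ideas. Lemma 5 is Christensen's near-inclusion argument [C], with a locality estimate in the spirit of [RWW1]. Corollary 3(a) is a variant of results of Lance [L] and Christensen, and Lemma 6 uses an easy case of tensor splitting [GK]. Section 2 uses Wall's graded algebras [W] and, as in [GSSC], regular ancillas.

For QCAs, the cokernel is the boundary algebra of [FH, H]; see also the half-chain index of [JL]. Blending two automorphisms across a cut appears in [GNVW, RWW1]. Kapustin and Sopenko [KS, Lemma 2.1] derive a splitting at a cut from the results of [RWW1], whereas we argue in the opposite direction.

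None of these results is assumed. We use only textbook facts about matrix algebras and $C^*$-algebras.

## 2. Finite-dimensional algebra

The product on $\mathcal I$ is associative because its sign is bilinear in $(\zeta,\zeta')$. It has unit $(1,0,1)$, and inverses are found one component at a time. It is commutative because $(-1)^{\zeta(g)\zeta'(h)+\zeta'(g)\zeta(h)}$ is the coboundary of $g\mapsto(-1)^{\zeta(g)\zeta'(g)}$.

A *graded factor* is a finite-dimensional $C^*$-algebra $F$ with a $\Gamma$-action whose even central elements are scalars. Then $\theta$ permutes the minimal central projections transitively, so there are two cases.

- $F$ is a matrix algebra, and $\theta=\operatorname{Ad}\Theta$ for a self-adjoint unitary $\Theta$.
- $F=F^{\rm ev}\oplus F^{\rm ev}\eta$, where $F^{\rm ev}$ is a matrix algebra and $\eta$ is an odd central self-adjoint unitary, unique up to sign.

The number $\sqrt{\dim F}$ lies in $\mathbb N$ in the first case and in $\sqrt2\,\mathbb N$ in the second.

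An odd supercentral element satisfies $xx^*=-x^*x$ and so vanishes. Thus graded factors are exactly the algebras with trivial supercentre. Expanding in a homogeneous basis shows that this property passes to tensor products. In particular, $A_X$ is a matrix algebra for finite $X$.

For a homogeneous unitary $v$ in any graded algebra, define *graded conjugation* by
$$\operatorname{sAd}v\,(x)=v\,\theta^{|v|}(x)\,v^*.$$
It satisfies $\operatorname{sAd}v\circ\operatorname{sAd}w=\operatorname{sAd}(vw)$, and it fixes everything that supercommutes with $v$. We say that $v$ has *charge* $\chi\in\operatorname{Hom}(\Gamma,U(1))$ if $s(v)=\chi(s)v$ for all $s\in\Gamma$.

Let $D=\operatorname{End}\ell^2(\Gamma)$, with $\Gamma$ acting by conjugation with the regular representation $\lambda$. The operators of multiplication by characters show that **$D$ contains unitaries of every charge**.

**Lemma 1.** *Let $F,F'$ be graded factors.*

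*(a) Every even automorphism of $F$ is $\operatorname{sAd}v$ for a homogeneous unitary $v\in F$, unique up to phase. If the automorphism is equivariant, then $v$ has a charge.*

*Write the action of $g\in G$ as $\operatorname{sAd}v_g$. Define $\zeta(g)=|v_g|$ and $v_gv_h=\nu(g,h)v_{gh}$, and put*
$$[F]=(\sqrt{\dim F},\zeta,[\nu])\in\mathcal I.$$

*(b) $[F\otimes F']=[F][F']$, and the classes $[F]$ generate $\mathcal I$.*

*(c) If $F'$ is a matrix algebra and $[F]=[F']$, then $F\otimes D\cong F'\otimes D$.*

*Proof.* (a) In the first case, the automorphism is $\operatorname{Ad}V$ with $\theta(V)=\pm V$, and we take $v=V\Theta^{|V|}$. In the second, it is $\operatorname{Ad}V$ on $F^{\rm ev}$ and sends $\eta$ to $(-1)^j\eta$, and we take $v=V\eta^j$.

If $\operatorname{sAd}v=\mathrm{id}$, evaluating at $v$ shows that $v$ is even. It is then central, hence scalar, which gives uniqueness. For an equivariant automorphism we have $\operatorname{sAd}s(v)=\operatorname{sAd}v$, so $s(v)$ is a multiple of $v$.

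(b) The action on $F\otimes F'$ is implemented by $v'_gv_g$, and
$$v'_gv_g\,v'_hv_h=(-1)^{\zeta(g)\zeta'(h)}\,v'_gv'_h\,v_gv_h .$$
This gives the product rule. The following classes generate $\mathcal I$:

- $(d,0,1)$, from $M_d$ with trivial action;
- $(\sqrt2,\zeta,1)$, from $\mathbb C\oplus\mathbb C\eta$ with $g(\eta)=(-1)^{\zeta(g)}\eta$;
- $(|G|,0,[\nu])$, from the $\nu$-twisted regular representation with trivial grading.

(c) Both algebras are $M_d$ for the same $d$. Adjust phases so that $\nu=\nu'$. The action of $\Gamma$ on $F$ is $\operatorname{Ad}W_s$, where $W_{(g,j)}=v_g\Theta^{\zeta(g)+j}$. The multiplier of the projective representation $W$ depends only on $\zeta$ and $\nu$, so it equals that of $W'$.

The map $a\mapsto a\lambda_\theta^{|a|}$ embeds $F$ equivariantly as the ordinary commutant of $D$ in $F\otimes D$. Hence $F\otimes D\cong\operatorname{End}\ell^2(\Gamma,\mathbb C^d)$, with the action implemented by $(U_s\xi)(t)=W_s\xi(s^{-1}t)$. The same holds for $F'$. Because the multipliers agree, the unitary $(T\xi)(t)=W'_tW_t^*\xi(t)$ satisfies $TU_s=U'_sT$. ∎

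## 3. Averaging

From now on, the constants in $O(\cdot)$ are absolute. For a linear map $T$, let $\|T\|_X$ be the norm of its restriction to $A_X$. By the Russo–Dye theorem, this norm can be computed on the unitary group $U(A_X)$.

**Partial traces.** Each $A_X$ is an inductive limit of matrix algebras, so it is simple and has a unique tracial state $\tau$. This state vanishes on odd elements and factorizes over disjoint regions. Define $E_X(ab)=a\,\tau(b)$ for $a\in A_X$ and $b\in A_{X^c}$.

Let $e_X$ be the projection of $L^2(A,\tau)$ onto the closure of $A_X$. Checking on products gives
$$[e_X,A_X]=0,\qquad e_X\,x\,e_X=E_X(x)\,e_X. \tag{1}$$
Since $a\mapsto ae_X$ is faithful on $A_X$, the map $E_X$ extends to a contraction $A\to A_X$. It is equivariant, $E_XE_Y=E_{X\cap Y}$, and $E_Xx\to x$ as $X\uparrow\mathbb Z$. In particular, every even unitary $u$ satisfies
$$\|\operatorname{Ad}u-\mathrm{id}\|_{\ge k}\le2\|u-E_{<k}u\|\longrightarrow0\qquad(k\to\infty). \tag{2}$$

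**Polar parts.** If $\|y-1\|\le1/3$, then $\|y^*y-1\|\le7/9$. The binomial series shows that the unitary $\operatorname{pol}y=y(y^*y)^{-1/2}$ is a Lipschitz function of $y$ on this ball. Since $\operatorname{pol}$ commutes with automorphisms, it preserves invariance, and for every unitary $v$,
$$\|\operatorname{pol}y-1\|=O(\|y-1\|),\qquad \|[v,\operatorname{pol}y]\|=O(\|[v,y]\|). \tag{3}$$
If $y$ intertwines two homomorphisms, so does $\operatorname{pol}y$.

**Lemma 2 (averaging).** *Let $\phi,\psi:A_X\to\mathcal C$ be homomorphisms into a $C^*$-algebra, and let $x\in\mathcal C$. For $Y\subset X$ put*
$$\delta(Y)=\sup_{v\in U(A_Y)}\|\phi(v)x-x\psi(v)\|,$$
*and suppose that $\delta(X\setminus[-k,k])\to0$. Then the Haar averages*
$$x_k=\int_{U(A_{X\cap[-k,k]})}\phi(v)\,x\,\psi(v)^*\,dv$$
*converge in norm to an element $\bar x$. It satisfies $\|\bar x-x\|\le\delta(X)$ and $\phi(a)\bar x=\bar x\psi(a)$ for all $a\in A_X$. If $\phi,\psi$ are equivariant and $x$ is invariant, then $\bar x$ is invariant.*

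*Proof.* For finite $Y$, let $P_Y$ be the contraction of $\mathcal C$ given by averaging over $U(A_Y)$. By Schur orthogonality,
$$P_Y(x)=\frac1{\dim A_Y}\sum_b\phi(b)\,x\,\psi(b)^*,$$
where $b$ runs over any $\tau$-orthonormal basis of $A_Y$. Products of orthonormal bases of disjoint regions form an orthonormal basis, so $P_{Y\sqcup Y'}=P_YP_{Y'}$. Hence $\|x_l-x_k\|\le\delta(X\setminus[-k,k])$ for $l\ge k$, and the sequence converges. Clearly $\|x_k-x\|\le\delta(X)$. The remaining claims follow from the invariance of Haar measure. ∎

**Corollary 3.**

*(a) Let $\phi,\psi:A_X\to\mathcal C$ be equivariant homomorphisms with $\|\phi-\psi\|_X\le1/3$ and $\|\phi-\psi\|_{X\setminus[-k,k]}\to0$. Then $\phi=\operatorname{Ad}u\circ\psi$ for an invariant unitary $u\in\mathcal C$ with $\|u-1\|=O(\|\phi-\psi\|_X)$.*

*(b) If $x\in A$ is homogeneous, then $E_{X^c}x\in C^*(x,A_X)$ and*
$$\|x-E_{X^c}x\|\le\sup_{v\in U(A_X)}\|\theta^{|x|}(v)x-xv\|.$$
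*In particular, the supercommutant of $A_X$ is $A_{X^c}$.*

*Proof.* (a) Apply Lemma 2 to $x=1$ and take $u=\operatorname{pol}\bar x$.

(b) Apply Lemma 2 with $\phi=\theta^{|x|}$ and $\psi=\mathrm{id}$. Its hypothesis holds because $x$ is a limit of local elements of the same parity. It remains to show that $\bar x=E_{X^c}x$.

By linearity and continuity, we may take $x=ab$ with $a\in A_{X^c}$ and $b\in A_Y$ homogeneous, where $Y=X\cap[-k,k]$ and $k$ is large. If $\Theta$ implements the grading of $A_Y$, then
$$x_k=a\int\theta^{|b|}(v)\,b\,v^*\,dv=a\,\Theta^{|b|}\,\tau(\Theta^{|b|}b)=a\,\tau(b).\qquad∎$$

Part (b) does not use the geometry of $\mathbb Z$. It also applies to a stack of two chains, with the sites of the two layers regarded as distinct.

**Tails.** For an equivariant automorphism $\alpha$, put $\ell_\alpha(X,Y)=\|(1-E_Y)\alpha\|_X$. The triangle inequality gives
$$\ell_\alpha(X,Y\cap Y')\le\ell_\alpha(X,Y)+\ell_\alpha(X,Y'),\qquad \ell_{\alpha\beta}(X,Z)\le2\ell_\beta(X,Y)+\ell_\alpha(Y,Z). \tag{4}$$
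If $\alpha$ has $f$-tails, then $\ell_\alpha(H,H^{(r)})\le2f(r)$ for every half-line $H$. Conversely, this bound implies $4f$-tails by (4). So, up to constants, tails can be tested on half-lines.

**Lemma 4 (duality).** *Let $\mathrm{id}$ be the identity of any chain $A'$, possibly $A'=\mathbb C$. For $X\subset Y$,*
$$\ell_{\alpha^{-1}\otimes\mathrm{id}}(Y^c,X^c)\le4\,\ell_\alpha(X,Y).$$

*Proof.* Let $x\in(A\otimes A')_{Y^c}$ be a homogeneous contraction, and put $x'=(\alpha^{-1}\otimes\mathrm{id})(x)$. For $v\in U(A_X)$, the element $x$ supercommutes with $E_Y\alpha(v)$. Therefore
$$\|\theta^{|x|}(v)x'-x'v\|=\|\theta^{|x|}(\alpha(v))\,x-x\,\alpha(v)\|\le2\ell_\alpha(X,Y).$$
Since $x'\in A\otimes A'_{X^c}$, we obtain $E_{X^c}x'$ by tracing out $A_X$ alone. Corollary 3(b) gives $\|x'-E_{X^c}x'\|\le2\ell_\alpha(X,Y)$. A general contraction is a sum of two homogeneous ones. ∎

Thus, if $\alpha$ has $f$-tails, then $\alpha^{-1}$ and $\alpha^{\pm1}\otimes\mathrm{id}$ have $O(f)$-tails. With (4), this shows that $\mathscr A$ is closed under inverses, composition and stacking. The resulting tail functions depend only on the given ones.

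## 4. Cuts and the index

A *cut* of $\alpha\in\mathscr A$ is a triple $(\alpha',n,m)$, where $n\le m$, where $\alpha'=\alpha\circ\operatorname{Ad}u$ for an invariant unitary $u\in A$, and where
$$\alpha'(A_{\ge m})\subset A_{\ge n}.$$

**Lemma 5 (cuts exist).** *There is an absolute constant $\varepsilon_*>0$ with the following property. Let $\alpha\in\mathscr A$ and $n\le m$, and put $\varepsilon_k=\ell_\alpha([k,\infty),[n,\infty))$. If $\varepsilon_m\le\varepsilon_*$, there is a cut $(\alpha\circ\operatorname{Ad}u,n,m)$ with*
$$\|u-1\|=O(\varepsilon_m),\qquad\|u-E_{<k}u\|=O(\varepsilon_k)\quad(k\ge m).$$

Since $\varepsilon_k\to0$, cuts exist for every $n$ and all large $m$.

*Proof.* Let $e=e_{\ge n}$ and $\mathcal C=C^*(A,e)$, acting on $L^2(A,\tau)$. The unitary action of $\Gamma$ on this space induces an action on $\mathcal C$ that fixes $e$. By (1), $e\mathcal Ce=A_{\ge n}e\cong A_{\ge n}$.

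Throughout the proof, $k\ge m$ and $v\in U(A_{\ge k})$. We have $\|[\alpha(v),e]\|\le2\varepsilon_k$. Lemma 2 with $\phi=\psi=\alpha$ gives an invariant self-adjoint $\bar e\in\mathcal C$ that commutes with $\alpha(A_{\ge m})$ and lies within $2\varepsilon_m$ of $e$. Its spectrum lies within $2\varepsilon_m$ of $\{0,1\}$. Its spectral projection $q\in\mathcal C$ near $1$ is therefore invariant, commutes with $\alpha(A_{\ge m})$, and satisfies $\|q-e\|\le4\varepsilon_m$.

Put $y=eq+(1-e)(1-q)$. Then
$$y-1=(2e-1)(q-e),\qquad ey=yq,\qquad[\alpha(v),y]=[\alpha(v),e]\,(2q-1).$$
By (3), $w=\operatorname{pol}y$ is an invariant unitary with $wqw^*=e$ and $\|[\alpha(v),w]\|=O(\varepsilon_k)$.

Now $w\alpha(A_{\ge m})w^*$ commutes with $e$. Hence the formula
$$\phi(a)\,e=e\,w\alpha(a)w^*\,e$$
defines an equivariant homomorphism $\phi:A_{\ge m}\to A_{\ge n}$. By (1), $\|\phi(v)-E_{\ge n}\alpha(v)\|\le\|[\alpha(v),w]\|$, so $\|\phi-\alpha\|_{\ge k}=O(\varepsilon_k)$.

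Corollary 3(a) gives an invariant unitary $u\in A$ with $\alpha^{-1}\phi=\operatorname{Ad}u$ on $A_{\ge m}$ and $\|u-1\|=O(\varepsilon_m)$. Finally, $\|[u,v]\|=\|\phi(v)-\alpha(v)\|=O(\varepsilon_k)$, and Corollary 3(b) gives the last estimate. ∎

The *cokernel* of a cut is
$$F=\alpha'(A_{<m})\cap A_{\ge n}.$$
By Corollary 3(b), it is the supercommutant of $\alpha'(A_{\ge m})$ in $A_{\ge n}$.

**Lemma 6.** *The cokernel $F$ is a graded factor, and $A_{\ge n}=F\otimes\alpha'(A_{\ge m})$. It is the only graded $C^*$-subalgebra with this factorization property.*

*Proof.* Put $M=\alpha'^{-1}(A_{\ge n})$ and $N=\alpha'^{-1}(F)=M\cap A_{<m}$. Both are preserved by $\Gamma$, and $M\supset A_{\ge m}$. Corollary 3(b) gives $E_{<m}(M)=N$.

For $x\in M$ and $k>m$, with $b$ running over an orthonormal basis of $A_{[m,k)}$, we have
$$E_{<k}x=\sum_bE_{<m}(xb^*)\,b\ \in\ N\otimes A_{\ge m}.$$
Letting $k\to\infty$ shows that $M=N\otimes A_{\ge m}$. If also $M=N'\otimes A_{\ge m}$, then $N'\subset A_{<m}$, and so $N'=E_{<m}(M)=N$.

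We have $M=u^*\alpha^{-1}(A_{\ge n})u$. Since $\alpha^{-1}$ has tails and $u$ is a limit of local elements, there is $l<m$ such that $\|x-E_{\ge l}x\|\le\frac12\|x\|$ for all $x\in M$. Thus $E_{\ge l}$ maps $N$ injectively into $A_{[l,m)}$, and $N$ is finite-dimensional. An even central element of $N$ is central in the simple algebra $M$, hence scalar. ∎

Define
$$\boxed{\ \operatorname{ind}\alpha=[F]\,[A_{[n,m)}]^{-1}.\ }$$

**Proposition 7.** *The index does not depend on the cut. It is multiplicative under composition and stacking, unchanged by identifications of chains, trivial on decoupled automorphisms, and constant along paths. Every value is attained by a QCA.*

*Proof.* **Independence.** Lowering $n$ by one replaces $F$ by $A_{n-1}\otimes F$. Raising $m$ by one replaces $F$ by $F\otimes\alpha'(A_m)$. Neither operation changes the quotient.

We may therefore assume that two cuts $\alpha',\alpha''$ have the same $n$ and the same, arbitrarily large, $m$. By (2), $\|\alpha'-\alpha''\|_{\ge k}\to0$. Corollary 3(a), with $\mathcal C=A_{\ge n}$, shows that their restrictions to $A_{\ge m}$ are conjugate by an invariant unitary of $A_{\ge n}$. This unitary carries one cokernel onto the other.

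**Algebraic properties.** Take a cut $(\alpha',n,m)$ of $\alpha$, and then a cut $(\beta',m,l)$ of $\beta$. Then $(\alpha'\beta',n,l)$ is a cut of $\alpha\beta$ with cokernel $F_\alpha\otimes\alpha'(F_\beta)$. For stacking, take cuts with the same $n,m$. Their tensor product is a cut with cokernel $F_\alpha\otimes F_\beta$. Lemma 1(b) gives both product rules.

For an identification of chains, place $n$ and $m$ at block boundaries. For decoupled $\alpha$, take $u=1$ and place $n=m$ at a block boundary, so that $F=\mathbb C$.

**Values.** For any graded factor $F$, the algebra $F\otimes F$ is a matrix algebra, since its dimension is a square. On the chain with sites $F\otimes F$, let $\sigma$ be the right shift by one copy of $F$. The cut $(\sigma,0,0)$ has cokernel $F$, so $\operatorname{ind}\sigma=[F]$. By Lemma 1(b), stacks of these shifts and their inverses attain every value.

**Paths.** Let $(\alpha_t)$ be a path. The automorphisms $\gamma=\alpha_s^{-1}\alpha_t$ have a common tail function $g$. Fix a small absolute $\varepsilon>0$ and choose $r$ with $g(r)\le\varepsilon$. For $s$ near $t$, strong continuity gives $\|\gamma-\mathrm{id}\|_{[-r,r)}\le\varepsilon$.

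Let $H$ be either $[0,\infty)$ or its complement. Split it into $X_1=H\cap[-r,r)$ and $X_2=H\setminus X_1$. Then $\ell_\gamma(X_i,H)\le2\varepsilon$ for $i=1,2$. By (4) and Lemma 4,
$$\ell_{\gamma^{-1}}(H^c,H^c)\le\sum_{i=1,2}\ell_{\gamma^{-1}}(H^c,X_i^c)\le16\varepsilon .$$
So $\gamma^{-1}$ nearly preserves both half-chains.

Lemma 5 gives a cut $(\gamma',0,0)$ of $\gamma^{-1}$ with $\|\gamma'-\gamma^{-1}\|=O(\varepsilon)$. Every $x$ in its cokernel $F=\gamma'(A_{<0})\cap A_{\ge0}$ satisfies
$$\|x-\tau(x)1\|=\|x-E_{<0}x\|=O(\varepsilon)\|x\|.$$
Hence $\tau$ is injective on $F$, and $F=\mathbb C$. Therefore $\operatorname{ind}\gamma=1$, and $\operatorname{ind}\alpha_t$ is locally constant. ∎

## 5. Sweeping the cut

Let $\mathcal D$ be the chain with $D$ at every site.

**Proposition 8.** *Let $\alpha\in\mathscr A$ have $f$-tails and trivial index. Then $\tilde\alpha=\alpha\otimes\mathrm{id}$ on $B=A\otimes\mathcal D$ is joined to the identity by a path whose tail function is $O(f(r/2))$ for large $r$.*

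*Proof.* **Step 1: blend $\tilde\alpha$ with the identity at each site.** Choose $R\ge1$ with $2f(R)\le\varepsilon_*$. For every $n$, Lemma 5 gives a cut $(\alpha\circ\operatorname{Ad}u_n,n,n+R)$. Its cokernel satisfies $[F_n]=[A_{[n,n+R)}]$. By Lemma 1(c), the cokernel of the stacked cut satisfies
$$F_n\otimes\mathcal D_{[n,n+R)}\cong B_{[n,n+R)}.$$

Define $\beta_n$ on three tensor factors:

- on $B_{<n}$, it is the identity;
- on $B_{[n,n+R)}$, it is an equivariant isomorphism onto this cokernel;
- on $B_{\ge n+R}$, it is $\tilde\alpha\circ\operatorname{Ad}u_n$.

By Lemma 6, $\beta_n$ is an equivariant automorphism of $B$. By (2) and Lemma 5,
$$\beta_n=\mathrm{id}\ \text{ on }B_{<n},\qquad\|\beta_n-\tilde\alpha\|_{\ge n+r}=O(f(r))\quad(r\ge R). \tag{5}$$

**Step 2: compare neighbouring blends.** The automorphism $\kappa_n=\beta_n^{-1}\beta_{n+1}$ fixes $B_{<n}$ pointwise, so it preserves the supercommutant $B_{\ge n}$. By (5), $\|\kappa_n-\mathrm{id}\|_{>n+r}=O(f(r))$ for $r\ge R$.

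Choose $L\ge R$ large, depending only on $f$. Corollary 3(a) gives invariant unitaries $w_n\in B_{\ge n}$ with $\|w_n-1\|\le1/3$ and $\kappa_n=\operatorname{Ad}w_n$ on $B_{>n+L}$. In particular,
$$\|[w_n,v]\|=O(f(r))\qquad\text{for }v\in U(B_{>n+r}),\ r\ge L. \tag{6}$$

The automorphism $\operatorname{Ad}w_n^*\circ\kappa_n$ is the identity outside $I_n=[n,n+L]$. It therefore restricts to an equivariant automorphism of $B_{I_n}$. By Lemma 1(a), there is a unitary $z_n\in B_{I_n}$, with some charge, such that
$$\beta_{n+1}=\beta_n\circ\operatorname{sAd}(w_nz_n).$$

**Step 3: carry the charge along.** Each $\mathcal D_n$ contains unitaries of every charge. Starting from $c_0=1$ and proceeding in both directions, choose charged unitaries $c_n\in\mathcal D_n$ so that $c_n$ and $z_nc_{n+1}$ have the same charge. Then $c_n^*z_nc_{n+1}$ is an invariant unitary of the matrix algebra $B_{I_n}$. Write it as $e^{ih_n}$, with $h_n\in B_{I_n}$ invariant and self-adjoint.

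For $0\le s\le1$, put
$$\gamma_{n+s}=\beta_n\circ\operatorname{sAd}\!\big(\operatorname{pol}(1-s+sw_n)\;c_n\,e^{ish_n}\big).$$
At $s=0$ this is $\beta_n\circ\operatorname{sAd}c_n$, and at $s=1$ it is $\beta_{n+1}\circ\operatorname{sAd}c_{n+1}$. So $(\gamma_t)_{t\in\mathbb R}$ is well defined and norm-continuous. Each $\gamma_t$ is equivariant, because the unitary in parentheses has a charge.

That unitary lies in $B_{\ge n}$, and its factor $c_ne^{ish_n}$ lies in $B_{I_n}$. Hence (3), (5) and (6) give, for $n=\lfloor t\rfloor$,
$$\gamma_t=\mathrm{id}\ \text{ on }B_{<n},\qquad\|\gamma_t-\tilde\alpha\|_{>n+r}=O(f(r))\quad(r\ge L). \tag{7}$$
Consequently $\gamma_t\to\tilde\alpha$ strongly as $t\to-\infty$, and $\gamma_t\to\mathrm{id}$ strongly as $t\to+\infty$. Reparametrize $[-\infty,\infty]$ by $[0,1]$.

**Step 4: the tails follow from (7).** Let $H=[k,\infty)$ and $r\ge L$. We claim that
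$$\ell_{\gamma_t^{\pm1}}(H,H^{(2r)})=O(f(r)). \tag{8}$$
The automorphism $\gamma_t$ preserves $B_{\ge j}$ for every $j\le n$. So the left side of (8) vanishes if $k\le n+2r$.

If $k>n+2r$, then (7) gives $\|\gamma_t-\tilde\alpha\|_{H^{(r)}}=O(f(r))$. For a contraction $x\in B_H$, the element $\tilde\alpha^{-1}(x)$ lies within $O(f(r))$ of a contraction in $B_{H^{(r)}}$. Thus also
$$\|\gamma_t^{-1}(x)-\tilde\alpha^{-1}(x)\|=\|(\tilde\alpha-\gamma_t)(\tilde\alpha^{-1}(x))\|=O(f(r)).$$
Since $\tilde\alpha^{\pm1}$ have $O(f)$-tails, (8) follows.

Lemma 4 turns (8) for $\gamma_t^{-1}$ into the same bound for $\gamma_t$ on left half-lines. All the $\gamma_t$ therefore have a common tail function that is $O(f(r/2))$ for $r\ge2L$. ∎

## 6. Proof of the theorem

Section 2 shows that $\mathcal I$ is an abelian group. Proposition 7 gives parts 1 and 2, and shows that stably equivalent automorphisms have equal indices.

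Conversely, let $\alpha$ on $A$ and $\beta$ on $A'$ have equal indices, with tail functions $f_1$ and $f_2$. Choose a QCA $\sigma$ with the same index, on a chain $S$. Extend $\alpha,\beta,\sigma$ by identities to $A\otimes A'\otimes S$. This changes their tail functions only by constant factors.

The automorphism $\alpha\sigma^{-1}$ has trivial index. After stacking with $\mathcal D$, Proposition 8 joins it to the identity. Composing this path with $\sigma$ joins $\alpha$ to $\sigma$. Composition with a fixed QCA only shifts the argument of a tail function by a constant, so this path has a tail function that is $O(f_1(r/3))$ for large $r$. In the same way, $\sigma$ is joined to $\beta$ with a tail function $O(f_2(r/3))$.

Up to reordering the layers, we have joined
$$\alpha\otimes\mathrm{id}_{A'\otimes S\otimes\mathcal D}\qquad\text{to}\qquad\beta\otimes\mathrm{id}_{A\otimes S\otimes\mathcal D}.$$
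This proves part 4. If $f_1$ and $f_2$ have a robust property $Q$, both halves of the path lie in $\mathscr A_Q$, which completes part 3. ∎

We passed through $\sigma$ because a robust property need not pass from $f_1$ and $f_2$ to $\max(f_1,f_2)$.

**Remark (comparison with the index of [B]).** For a nearest-neighbour QCA, $(\alpha,1,2)$ is a cut. Its cokernel is Bols's overlap algebra $\mathcal R_0=\alpha(A_{\{0,1\}})\cap A_{\{1,2\}}$, so $\operatorname{ind}\alpha=[\mathcal R_0][A_1]^{-1}$, which is his formula. In the matrix case he uses $v_g\Theta^{\zeta(g)}$ in place of $v_g$. This multiplies $\nu$ by $(-1)^{\zeta(g)\zeta(h)}$, the coboundary of $i^{\zeta(g)}$. The two indices therefore agree on QCAs, and hence on every stable equivalence class.

**Remark (scope).** The papers [RWW1, B] also give quantitative QCA approximations and Hamiltonians generating their paths. Those results are not part of the classification theorem and are not reproved here.
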